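\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
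\title{Finite-time blow-up of the uniformly local energy for the 3D Navier-Stokes inequality with bounded initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For initial data in $L^2_{\uloc}(\R^3)$, the a~priori bound for suitable weak solutions of the Navier-Stokes equations is known only for a short time. Its proof uses two facts, the local energy inequality and the local expansion of the pressure. We show that these facts do not imply a global bound. For every $\gamma>3/4$ we construct a smooth solution with bounded initial data, driven by a divergence-free force $f$ with $f\cdot u\leq0$, whose $L^2_{\uloc}$ norm blows up like $(T-t)^{-\gamma}$. It satisfies the local energy inequality and the pressure formula of the unforced equations, and it carries infinite energy from spatial infinity to a point. The exponent $3/4$ is optimal. Namely, we prove that any vector field with these two properties, and in particular any local energy solution of the unforced equations, stays bounded in $L^2_{\uloc}$ for as long as it belongs to $L^{4/3}_tL^2_{\uloc}$.
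\end{abstract}

\section{Introduction}
We study the 3D incompressible Navier-Stokes equations
\begin{equation}\label{nse}
\begin{split}
\p_tu+(u\cdot\nabla)u-\Delta u+\nabla p&=f,\\
\dv u&=0
\end{split}
\end{equation}
on $\R^3\times(0,T)$, with initial data $u_0$ that does not decay at spatial infinity. For $f=0$ and $u_0\in L^2$, Leray \cite{L} obtained global weak solutions from the energy inequality. Lemari\'e-Rieusset \cite{LR} replaced $L^2$ by the space $L^2_{\uloc}$, with the norm
\[
\|u\|_{\uloc}\coloneqq\sup_{x_0\in\R^3}\|u\|_{L^2(B(x_0,1))},
\]
and constructed suitable weak solutions on a time interval of length $c\min\{1,\|u_0\|_{\uloc}^{-4}\}$; see also \cite{KS,KwT}. Balakrishna, Kukavica, and O\.za\'nski \cite{BKO} recently unified this result with that of Bradshaw and Kukavica \cite{BK} by means of general covers of $\R^3$ by balls. They also pointed out that the available methods do not make their solutions global.

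The central question of this theory is whether the restriction on time can be removed in $L^2_{\uloc}$. This is the case in two dimensions \cite{Ba}. In three dimensions it is known under additional assumptions, such as decay of the local energy \cite{LR,KS}, decay of the local oscillation \cite{KwT}, or subquadratic growth of the energy in large balls \cite{BT,FL,BKT,BCT}. The local bounds in all these works, and the global bounds in \cite{BT,BKT,BCT}, use the equations only through the local energy inequality and a formula for the pressure. The following definition isolates these two ingredients. It is the non-decaying version of Scheffer's notion \cite{S1,O2}.

\begin{definition}\label{def}
A divergence-free vector field $u$ is a \emph{local energy solution of the Navier-Stokes inequality} (NSI) on $[0,T)$, with initial data $u_0\in L^2_{\uloc}$, if:
\begin{enumerate}
\item[(i)] $u\in L^\infty(0,T';L^2_{\uloc})$ and $\sup_{x_0}\int_0^{T'}\int_{B(x_0,1)}|\nabla u|^2<\infty$ for each $T'<T$,
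\item[(ii)] $u$ is weakly continuous from $[0,T)$ into $L^2_{\loc}$, and $u(0)=u_0$,
\item[(iii)] there is $p\in L^{3/2}_{\loc}(\R^3\times[0,T))$ such that, on each ball $B$ with center $x_B$,
\begin{equation}\label{press}
\begin{split}
p(x,t)-p_B(t)&=-\frac13|u(x,t)|^2+\mathrm{p.v.}\int_{2B}K_{ij}(x-y)(u_iu_j)(y,t)\dd y\\
&\quad+\int_{(2B)^c}\bigl(K_{ij}(x-y)-K_{ij}(x_B-y)\bigr)(u_iu_j)(y,t)\dd y
\end{split}
\end{equation}
for some function $p_B$ of time, where $K_{ij}(y)=\p_i\p_j(4\pi|y|)^{-1}$,
\item[(iv)] for every non-negative $\phi\in C_0^\infty(\R^3\times[0,T))$ and almost every $t$,
\begin{equation}\label{lei}
\begin{split}
\int|u(t)|^2\phi(t)+2\int_0^t\!\int|\nabla u|^2\phi
&\leq\int|u_0|^2\phi(0)+\int_0^t\!\int|u|^2(\p_t\phi+\Delta\phi)\\
&\quad+\int_0^t\!\int(|u|^2+2p)\,u\cdot\nabla\phi .
\end{split}
\end{equation}
\end{enumerate}
\end{definition}

If $(u,p)$ also solves \eqref{nse} with $f=0$, then $u$ is a local energy solution in the usual sense. We write
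\begin{equation}\label{ab}
\alpha_R(t)\coloneqq\sup_{x_0}\int_{B(x_0,R)}|u(t)|^2,\qquad
\beta_R(t)\coloneqq\sup_{x_0}\int_0^t\!\int_{B(x_0,R)}|\nabla u|^2 .
\end{equation}
The standard consequence \cite{LR,JS} of Definition~\ref{def} is
\begin{equation}\label{known}
\alpha_R(t)+\beta_R(t)\lesssim\alpha_R(0)\qquad\text{for }t\leq c\min\{R^2,R^4\alpha_R(0)^{-2}\}.
\end{equation}
It shows that $\|u(t)\|_{\uloc}$ cannot blow up more slowly than $(T-t)^{-1/4}$. We first improve this exponent to $3/4$.

\begin{theorem}[A~priori estimate in $L^2_{\uloc}$]\label{thm_apriori}
Let $u$ be a local energy solution of the NSI on $[0,T)$, where $T<\infty$. Set $A\coloneqq C_0\mathrm{e}^{C_0T}\|u_0\|_{\uloc}$, where $C_0$ is a sufficiently large universal constant. Then
\begin{equation}\label{apr}
\|u(t)\|_{\uloc}\leq A\exp\left(A^{8/3}\int_0^t\|u(s)\|_{\uloc}^{4/3}\dd s\right),\qquad t<T .
\end{equation}
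If $\|u(t)\|_{\uloc}$ is unbounded on $[0,T)$, then $\limsup_{t\to T}(T-t)^{3/4}\|u(t)\|_{\uloc}\geq A^{-2}$.
\end{theorem}

Our main result is that blow-up does occur, and at every rate faster than this one. We call a function periodic if it is invariant under $L\Z^3$ for some $L>0$.

\begin{theorem}[Blow-up of the local energy]\label{thm_main}
Let $\gamma>3/4$, and let $u_0$ be a smooth periodic divergence-free vector field, one of whose components has no zeros. Then there exist $T<\infty$, $x_*\in\R^3$, and $u,p,f\in C^\infty(\R^3\times[0,T))$ such that:
\begin{enumerate}
\item[(i)] \eqref{nse} holds with $u(0)=u_0$, $\dv f=0$, and $f\cdot u\leq0$,
\item[(ii)] $u$ is a local energy solution of the NSI with the pressure $p$, and for each $T'<T$ the functions $u,p,f$ are periodic in space on $[0,T']$, with a period depending on $T'$,
\item[(iii)] $\|u(t)\|_{\uloc}\sim(T-t)^{-\gamma}$, and
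\[
\lim_{t\to T}\int_{B(x_*,r)}|u(t)|^2=\infty\qquad\text{for every }r>0 .
\]
\end{enumerate}
\end{theorem}

Thus the restriction on time in Lemari\'e-Rieusset's estimate cannot be removed by any argument based on \eqref{press} and \eqref{lei}, even for smooth solutions with small bounded data. Moreover, $4/3$ is the smallest exponent $q$ such that, for the NSI, a bound in $L^q_tL^2_{\uloc}$ implies a bound in $L^\infty_tL^2_{\uloc}$.

The construction does not need all the energy of a non-decaying field. It is enough that the energy grows slightly faster than $R^2$.

\begin{theorem}[Sparse bounded data]\label{thm_sparse}
For every $q\in(2,3)$ there exist $T,C>0$, periods $L_n\to\infty$, times $t_n\leq T$, and smooth $L_n$-periodic solutions $u^{(n)}$ of the NSI on $[0,t_n]$ such that
\[
|u^{(n)}(\cdot,0)|\leq1,\qquad\sup_{x_0}\int_{B(x_0,R)}|u^{(n)}(\cdot,0)|^2\leq CR^q\quad\text{for }1\leq R\leq L_n,
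\]
while $\|u^{(n)}(t_n)\|_{\uloc}\to\infty$.
\end{theorem}

For $q<2$ there is no such sequence, by \eqref{known}.

\begin{remark}
We do not settle global existence in $L^2_{\uloc}$ for the \emph{unforced} equations. The force in Theorem~\ref{thm_main} does no positive work anywhere, but it is large, and for periodic data the unforced equations do have a global weak solution. The theorem shows that a positive answer must use the momentum equation in a way that \eqref{press} and \eqref{lei} do not record. We also leave open whether $\gamma=3/4$ is attained.
\end{remark}

\subsection{Comparison with earlier results}
\begin{enumerate}
\item[(i)] Scheffer \cite{S1,S2} constructed singular solutions of the NSI, which show that the Caffarelli-Kohn-Nirenberg theorem \cite{CKN} is sharp in that class. O\.za\'nski \cite{O1,O2} simplified and extended these constructions. Those solutions are compactly supported, axisymmetric, and discontinuous in time, and their energy is bounded. The energy is also bounded in OpenAI's recent blow-up for \eqref{nse} with a smooth force (see \cite{LeRe}). In Theorem~\ref{thm_main}, it is the energy itself that blows up.

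\item[(ii)] If the radii of the balls in a cover from \cite{BKO} are bounded, then the associated space is $L^2_{\uloc}$. Theorem~\ref{thm_main} therefore shows that, for such covers, the method of \cite{BKO} cannot give an estimate for all times.

\item[(iii)] Theorem~\ref{thm_apriori} gives a continuation criterion for the unforced equations. If $u\in L^{4/3}(0,T;L^2_{\uloc})$ is a local energy solution, then its local energy and dissipation are bounded up to time $T$. It can thus be restarted at $T$ by the local existence theorem \cite{LR,KwT}. The idea of letting the radius of the cutoff depend on the solution is familiar from two dimensions; see \cite{Ga}.
\end{enumerate}

\subsection{Sketch of the proof of Theorem~\ref{thm_main}}
A ring of size $\ell$ and velocity $U$ has energy $E=U^2\ell^3$. It survives viscosity for a time $\ell^2$, during which it could travel the distance $U\ell^2=(E\ell)^{1/2}$. We begin with a lattice of rings and merge them in groups of $N$, along the three coordinate directions in turn. If little energy is lost, then $E\approx D^3$ when the spacing of the lattice is $D$. A ring can thus reach its neighbors even if $\ell\approx D^{-1}$, and it does so in time $D^{-2}$. These times are summable, and $E^{1/2}\approx(D^{-2})^{-3/4}$. In two dimensions the same count leaves no room, as it does for the infinite particle systems of Fritz and Dobrushin \cite{FD}.

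The main difficulty is that a ring must travel an unbounded multiple of its size while keeping a fixed fraction of its energy. We take three ideas from Scheffer \cite{S1}: in an axisymmetric field the swirl can be used to prescribe $|u|$; fields with disjoint supports interact through the pressure; and fast oscillation in time reduces the NSI to an averaged inequality. We show that the pressure interaction produces \emph{exactly} the flux needed to translate and shrink a ring (Lemma~\ref{lem_flux}). The averaged flux is also additive, so rings on a common axis can be moved on top of one another, and their energies add up. Changing the axis then costs a fixed factor, which is beaten by taking $N$ large.

The second difficulty is that rings on different axes interact, so the solution has no symmetry. We place the rings in a weak, nowhere vanishing background whose orthogonal plane field is not integrable. Around such a field, any small change of $|u|^2$ is produced, to first order, by a divergence-free perturbation (Lemma~\ref{lem_store}). This lets us average out the interactions.

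Finally, we replace Scheffer's jumps in time by paths along which $|u|$ decreases at every point (Lemma~\ref{lem_descent}). This makes the solution smooth.

\medskip
Section~\ref{sec_prelim} fixes the notation, and Section~\ref{sec_paths} develops the general tools. Theorem~\ref{thm_apriori} is proved in Section~\ref{sec_ap}, and Theorems~\ref{thm_main} and~\ref{thm_sparse} in Section~\ref{sec_constr}.

\section{Notation and preliminaries}\label{sec_prelim}
Repeated indices $i,j$ in tensor expressions are summed. Let $\T_L\coloneqq\R^3/L\Z^3$, and let $\cV_L$ be the space of smooth divergence-free vector fields on $\T_L$. We view them as periodic fields on $\R^3$, so that $\cV_L\subset\cV_{mL}$ for $m\in\N$. We denote by $\cG_L$ the set of $u\in\cV_L$ with a nowhere vanishing component. This set is open in the uniform norm.

For $u\in\cV_L$, let $p[u]$ be the periodic solution of $-\Delta p=\p_i\p_j(u_iu_j)$ with zero mean. The right-hand side of \eqref{press} defines, up to a constant, a BMO solution of the same equation. Harmonic functions in BMO are constant, and so $p[u]$ satisfies \eqref{press}. We set
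\begin{equation}\label{N}
\cN[u]\coloneqq\Delta|u|^2-2|\nabla u|^2-u\cdot\nabla\bigl(|u|^2+2p[u]\bigr).
\end{equation}
The map $\cN$ is locally Lipschitz from $C^3$ to $C^0$. If $u(t)\in\cV_L$ is smooth in $t$ and $f$ is defined by \eqref{nse} with $p=p[u]$, then
\begin{equation}\label{work}
\dv f=0,\qquad 2f\cdot u=\p_t|u|^2-\cN[u].
\end{equation}
In particular, $\p_t|u|^2\leq\cN[u]$ implies \eqref{lei}.

\begin{definition}
A \emph{path} is a continuous map from a compact interval into $\cV_L$ that is smooth on each closed interval of a finite partition. It is \emph{admissible} if $\p_t|u|^2<\cN[u]$ on each of these intervals, and it is a \emph{descent} if $\p_t|u|^2<0$ on each of them.
\end{definition}

Admissible paths can be translated in time and concatenated. A descent becomes admissible once it is traversed fast enough, and its duration can then be made as short as we wish.

\begin{lemma}[Rounding corners]\label{lem_round}
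An admissible path can be made smooth and kept admissible by an arbitrarily small change, supported in arbitrarily small neighborhoods of its corners.
\end{lemma}

\begin{proof}
Suppose that $t=0$ is a corner. Let $\chi\in C_0^\infty((-1,1);[0,1])$ equal $1$ near $0$, let $u_\delta$ be the mollification of $u$ in time at scale $\delta^2$, and set $\widetilde u\coloneqq u+\chi(t/\delta)(u_\delta-u)$. For $|t|\leq\delta$, we have $\widetilde u=u(0)+O(\delta)$ in $C^3$, and $\p_t\widetilde u$ is within $O(\delta)$ of a convex combination $w$ of $\p_tu(0\pm)$. Every such $w$ satisfies $2u(0)\cdot w<\cN[u(0)]$, with a uniform margin. The claim follows for small $\delta$.
\end{proof}

\section{Properties of admissible paths}\label{sec_paths}
The first lemma uses a corrugation of Nash-Kuiper type \cite{Ku,Gr}.

\begin{lemma}[Existence of descents]\label{lem_descent}
If $u,u'\in\cG_L$ and $|u'|<|u|$ everywhere, then there is a descent from $u$ to $u'$.
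\end{lemma}

\begin{proof}
After permuting the coordinates, each of $u,u'$ has a nowhere vanishing component among the first two. We identify the first two components with a complex number $u_h$. Since $u_h$ and $u_h'$ take values in open half-planes, they have smooth periodic arguments $\vartheta_0$ and $\vartheta_1$.

Given smooth functions $\varrho,\vartheta,a,w$ of $x\in\T_L$ and a parameter $\sigma$, consider the profile
\[
\mathcal U(x,\sigma,y)\coloneqq\bigl(\varrho\,\mathrm{e}^{\mathrm{i}(\vartheta+a\sin y)},\,w\bigr),
\quad\text{whose mean in $y$ is}\quad
b\coloneqq\bigl(\varrho J_0(a)\mathrm{e}^{\mathrm{i}\vartheta},\,w\bigr).
\]
Here $J_0$ is the Bessel function. Let $\Psi(x,\sigma,y)$ be the horizontal vector, periodic in $y$ with zero mean, such that $e_3\times\p_y\Psi=\mathcal U-b$. If $\dv b=0$ and $\lambda\in(2\pi/L)\N$, then
\[
u^\lambda\coloneqq b+\lambda^{-1}\curl\bigl(\Psi(x,\sigma,\lambda x_3)\bigr)=\bigl(\mathcal U+\lambda^{-1}\curl_x\Psi\bigr)\big|_{y=\lambda x_3}
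\]
belongs to $\cV_L$, and $\p_\sigma|u^\lambda|^2=\p_\sigma(\varrho^2+w^2)+O(\lambda^{-1})$. Also, $u^\lambda=b$ at those $\sigma$ for which $a\equiv0$. It thus suffices to find a continuous, piecewise smooth curve $(\varrho,\vartheta,a,w)$ from $(|u_h|,\vartheta_0,0,u_3)$ to $(|u_h'|,\vartheta_1,0,u_3')$ with $\dv b=0$ and $\p_\sigma(\varrho^2+w^2)<0$.

Let $j_0$ be the first positive zero of $J_0$. For $\sigma\in[0,1]$, set $\vartheta=\vartheta_0$, $w=(1-\sigma^2)u_3$, and $\varrho=(|u|^2-w^2)^{1/2}$, and define $a\in[0,j_0]$ by
\[
J_0(a)=J\coloneqq(1-\sigma^2)|u_h|/\varrho .
\]
Since $1-J^2=\sigma^2(2-\sigma^2)|u|^2/\varrho^2$, the function $\sqrt{1-J}$ is smooth. The map $a\mapsto\sqrt{1-J_0(a)}$ is a diffeomorphism of $[0,j_0]$ onto $[0,1]$, so $a$ is smooth as well. Along this curve, $b=(1-\sigma^2)u$ and $\varrho^2+w^2=|u|^2$, and it ends at $(|u|,\vartheta_0,j_0,0)$.

Fix $\delta>0$ with $(1+\delta)|u'|<(1-\delta)|u|$. The required curve has three parts. The first is the above curve, with $\varrho$ and $w$ multiplied by $1-\delta\sigma$. The third is the corresponding curve for $u'$, with $\varrho$ and $w$ multiplied by $1+\delta\sigma$, traversed backward. The second is the linear interpolation from $((1-\delta)|u|,\vartheta_0,j_0,0)$ to $((1+\delta)|u'|,\vartheta_1,j_0,0)$, along which $b=0$.
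\end{proof}

\begin{definition}
A field $u\in\cV_L$ is \emph{twisted} if it has no zeros, $u\cdot\curl u\not\equiv0$, and any two points of $\T_L$ can be joined by a piecewise smooth regular curve orthogonal to $u$.
\end{definition}

The last step of the next proof is an instance of Gromov's algebraic inversion of underdetermined operators \cite{Gr}.

\begin{lemma}[Prescribing $u\cdot z$]\label{lem_store}
Let $u^\mu\in\cV_L$ be twisted fields and let $g^\mu$ be smooth functions on $\T_L$, both depending smoothly on a parameter $\mu$ in a compact rectangle. Then there is a smooth family $z^\mu\in\cV_L$ such that $u^\mu\cdot z^\mu=g^\mu$.
\end{lemma}

\begin{proof}
The problem is linear in $z$, so by a partition of unity we may assume that $\mu$ is close to a fixed $\mu_0$. We omit $\mu$ from the notation. Fix a ball $B$ such that $u\cdot\curl u\neq0$ on $\overline B$.

For $\mu=\mu_0$, a short regular arc orthogonal to $u$ is an integral curve of a field $X=u\times a$, with $a$ smooth. Hence each point of $\T_L$ has a neighborhood which a finite composition of time-one flows of such fields maps into a compact subset of $B$. Finitely many of these neighborhoods cover $\T_L$. Keeping the fields $a$ fixed, the same holds for $\mu$ close to $\mu_0$.

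If $h_\sigma$ is the push-forward of a smooth density $h_0$ by the flow of $X$, then $\p_\sigma h_\sigma+\dv(h_\sigma X)=0$. Therefore,
\[
h_0=h_1+\dv\left(X\int_0^1h_\sigma\dd\sigma\right).
\]
We split $h\coloneqq-\dv(gu/|u|^2)$ by a partition of unity subordinate to the above cover, and apply this identity repeatedly to each piece. This gives $h=\dv Y+h_*$, where $Y\cdot u=0$ and $h_*\in C_0^\infty(B)$ has zero mean. Bogovski\u{\i}'s formula \cite{B} gives $Z\in C_0^\infty(B)$ with $\dv Z=h_*$. Set
\[
z\coloneqq\frac{gu}{|u|^2}+Y+Z-\curl\left(\frac{u\cdot Z}{u\cdot\curl u}\,u\right).
\]
Then $\dv z=0$. Since $u\cdot\curl(\varphi u)=\varphi\,u\cdot\curl u$ for any scalar $\varphi$, we also have $u\cdot z=g$. Every step is smooth in $\mu$.
\end{proof}

\begin{definition}\label{def_att}
A smooth function $F>0$ on $\T_L\times[0,\tau]$ is \emph{attainable} if there are $\tau'\in[\tau,2\tau]$, an admissible path $u$ on $[0,\tau']$ with endpoints in $\cG_L$, and a non-decreasing map $\omega$ of $[0,\tau']$ onto $[0,\tau]$ such that
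\[
\tfrac12F(x,\omega(t))\leq|u(x,t)|^2\leq2F(x,\omega(t)).
\]
\end{definition}

\begin{proposition}[Averaging]\label{prop_av}
Let $u^\pm(\cdot,t,s)\in\cV_L$ be twisted fields, depending smoothly on $(t,s)\in[0,\tau]\times[0,1]$, which belong to $\cG_L$ for $s\in\{0,1\}$. Suppose that $|u^\pm|^2=F(x,t)$ and
\begin{equation}\label{av}
\p_tF<\overline{\cN}\coloneqq\frac12\int_0^1\bigl(\cN[u^+]+\cN[u^-]\bigr)\dd s\qquad\text{on }\T_L\times[0,\tau].
\end{equation}
Then $F$ is attainable.
\end{proposition}

\begin{proof}
Choose $c>0$ with $\overline\cN-\p_tF\geq2c$, and define $g^\pm(x,t,s)$ by
\[
\p_sg^\pm=\cN[u^\pm]-\p_tF-c,\qquad g^+|_{s=0}=0,\qquad g^-|_{s=0}=g^+|_{s=1}-c .
\]
Then $g^-|_{s=1}=2(\overline\cN-\p_tF)-3c\geq c$. Lemma~\ref{lem_store} gives smooth families $z^\pm\in\cV_L$ with $2u^\pm\cdot z^\pm=g^\pm$.

Divide $[0,\tau]$ into intervals $[mh,(m+1)h]$ of length $h$. On the $m$-th one, set
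\[
u(\cdot,t)\coloneqq(u^\pm+hz^\pm)(\cdot,t,t/h-m),
\]
where the sign is $(-1)^m$. Since $|u|^2=F+hg^\pm+h^2|z^\pm|^2$, we obtain
\[
\p_t|u|^2=\p_tF+\p_sg^\pm+O(h)=\cN[u]-c+O(h).
\]
Each piece is thus admissible for small $h$. At the endpoints of the intervals, the one-sided limits of $u$ belong to $\cG_L$, and at each interior endpoint $|u|^2$ drops by at least $ch-O(h^2)>0$ everywhere. We bridge these jumps by the descents from Lemma~\ref{lem_descent}, traversed so fast that they are admissible and last at most $\tau$ in total. During these descents we keep $\omega$ constant. Along the resulting path, $|u(x,t)|^2=F(x,\omega(t))+O(h)$.
\end{proof}

\section{A~priori estimates}\label{sec_ap}

\begin{proof}[Proof of Theorem~\ref{thm_apriori}]
Set $m(t)\coloneqq\|u(t)\|_{\uloc}$, and fix $R\geq1$ and $x_0\in\R^3$. Let $B\coloneqq B(x_0,2R)$, and let $\phi\in C_0^\infty(B;[0,1])$ equal $1$ on $B(x_0,R)$, with $|D^k\phi|\lesssim R^{-k}$ for $k=1,2$. By weak continuity, \eqref{lei} holds with this $\phi$ for every $t<T$. Since $\dv u=0$, we may replace $p$ by $p-p_B$.

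A ball of radius $2^kR$ is covered by $O(2^{3k})$ balls of radius $R$, so the last term in \eqref{press} is bounded on $B$ by
\[
CR\int_{(2B)^c}\frac{|u(y)|^2}{|y-x_0|^4}\dd y\lesssim R^{-3}\alpha_R .
\]
For the other two terms we use the Calder\'on-Zygmund inequality. As $\int_B|u|\lesssim R^3m$, this gives
\begin{equation}\label{ap1}
\left|\int\bigl(|u|^2+2(p-p_B)\bigr)u\cdot\nabla\phi\right|\lesssim R^{-1}\int_{2B}|u|^3+R^{-1}m\,\alpha_R .
\end{equation}
We estimate the cubic term at the unit scale, rather than at the scale $R$. On a unit cube $P$ we have $\int_P|u|^2\leq m^2$, and so the Gagliardo-Nirenberg and Young inequalities give
\[
\begin{split}
R^{-1}\int_P|u|^3&\leq CR^{-1}\left(\int_P|u|^2\right)^{3/4}\left(\int_P|\nabla u|^2\right)^{3/4}+CR^{-1}\left(\int_P|u|^2\right)^{3/2}\\
&\leq\epsilon\int_P|\nabla u|^2+C_\epsilon\bigl(R^{-4}m^4+R^{-1}m\bigr)\int_P|u|^2 .
\end{split}
\]
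We sum over the lattice cubes that meet $2B$, all of which lie in $B(x_0,6R)$. Using this and \eqref{ap1} in \eqref{lei}, noting that $R^{-2}+R^{-1}m\leq2+R^{-4}m^4$, and taking the supremum in $x_0$, we get
\[
\alpha_R(t)+\beta_R(t)\leq CR^3\|u_0\|_{\uloc}^2+C\epsilon\beta_R(t)+C_\epsilon\int_0^t(1+R^{-4}m^4)\alpha_R .
\]
We fix a small $\epsilon$, absorb the second term, and apply Gronwall's inequality to obtain
\begin{equation}\label{ap2}
\alpha_R(t)+\beta_R(t)\leq CR^3\|u_0\|_{\uloc}^2\exp\left(Ct+CR^{-4}\int_0^tm^4\right).
\end{equation}
Let $Y(t)\coloneqq1+\int_0^tm^4$. For a given $t$, the choice $R=Y(t)^{1/4}$ in \eqref{ap2} gives
\begin{equation}\label{ap3}
m(t)\leq A\,Y(t)^{3/8}.
\end{equation}
Hence $Y'=m^4\leq A^{8/3}m^{4/3}Y$, and \eqref{apr} follows from Gronwall's inequality and \eqref{ap3}.

If $m$ is unbounded, then $Y(t)\to\infty$ as $t\to T$. Integrating $Y'\leq A^4Y^{3/2}$ from $t$ to $T$ shows that $Y(t)\geq4A^{-8}(T-t)^{-2}$. On the other hand, if $m(t)\leq a(T-t)^{-3/4}$ near $T$, then $Y(t)\leq C+\frac12a^4(T-t)^{-2}$. Thus $a\geq A^{-2}$.
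\end{proof}

\section{Construction of solutions}\label{sec_constr}
Let $(r,\theta,z)$ be cylindrical coordinates about the $x_3$-axis. We call an axisymmetric vector field \emph{meridional} if it has no $e_\theta$ component. Set
\[
d\coloneqq1-(r-2)^2-z^2,\qquad\cO\coloneqq\{d>0\},\qquad Q\coloneqq\mathrm{e}^{-1/d}\,1_{\cO}.
\]
Note that $\cO\subset B(0,3)$, and that $1<r<3$ in $\cO$. In $\cO$ we have
\begin{equation}\label{Q}
|D^kQ|\leq C_kQ^{1/2},\qquad\Delta Q-\frac34\frac{|\nabla Q|^2}{Q}\geq-CQ .
\end{equation}
Indeed, the left-hand side of the second inequality equals $Q\bigl(\frac14|\nabla d|^2d^{-4}+O(d^{-3})\bigr)$, and $|\nabla d|=2$ on $\p\cO$.

\subsection{An energy flux driven by the pressure}
For meridional fields $v,v'$ with compact support away from the axis, we set
\begin{equation}\label{Pi}
S(v,v')\coloneqq\tfrac12(v\otimes v'+v'\otimes v)-(v\cdot v')\,e_\theta\otimes e_\theta,\qquad
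\Pi(v,v')\coloneqq(-\Delta)^{-1}\p_i\p_jS_{ij}(v,v').
\end{equation}
Thus $\Pi(v,v)$ is the change of the pressure when a part of the swirl is exchanged for $v$, with the modulus of the velocity unchanged.

\begin{lemma}[Exact flux]\label{lem_flux}
There exist smooth divergence-free meridional fields $V_j$ and $W_j[\xi]$, $j=1,\dots,J$, supported in $\overline\cO$, with the following properties. The $W_j[\xi]$ depend linearly on $\xi=c\,e_z+c'x$, where $c,c'\in\R$. The supports of $V_j$ and $W_j[\xi]$ are disjoint, and
\begin{equation}\label{flux}
\sum_{j=1}^JW_j[\xi]\cdot\nabla\Pi(V_j,V_j)=\dv(Q\xi).
\end{equation}
Moreover, if $|c|,|c'|\leq1$, then
\begin{equation}\label{VW}
|V_j|+|\nabla V_j|+|W_j[\xi]|+|\nabla W_j[\xi]|\leq CQ^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $y\in\overline\cO$, and let $\Gamma$ be the circle about the axis through $y$. We claim that the vectors $\nabla\Pi(V,V)(y)$ span the meridional plane at $y$, as $V$ ranges over the divergence-free meridional fields in $C_0^\infty(\cO\setminus\Gamma)$.

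If not, then some meridional vector $\zeta\neq0$ is orthogonal to all of them. Let $H(x)$ be the average of $\zeta\cdot\nabla_y(4\pi|x-y|)^{-1}$ over the rotations of $x$ about the axis. Then $H$ is locally integrable, harmonic outside $\Gamma$, and vanishes at infinity. It is not zero, because $-\int H\Delta\varphi=\zeta\cdot\nabla\varphi(y)$ for axisymmetric test functions $\varphi$. By assumption,
\[
0=\int\nabla^2H:S(V,V)=\int V\cdot\mathcal MV,\qquad\text{where }\mathcal M\coloneqq\nabla^2_{r,z}H-\frac{\p_rH}{r}\,I .
\]
Take $V=\lambda^{-1}\curl\bigl(\varphi\sin(\lambda(k_1r+k_2z))\,e_\theta\bigr)$, with $k\in\R^2$ and axisymmetric $\varphi\in C_0^\infty(\cO\setminus\Gamma)$. Letting $\lambda\to\infty$ gives $\int\varphi^2\,k^\perp\cdot\mathcal Mk^\perp=0$, and so $\mathcal M=0$ in $\cO\setminus\Gamma$. Then $0=\Delta H=3\p_rH/r$ there, and hence $\nabla^2H=0$. By analyticity, $H$ is affine on the connected set $\R^3\setminus\Gamma$, and so $H=0$. This contradiction proves the claim.

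By compactness, $\overline\cO$ is covered by finitely many axisymmetric open sets $D_m$, each with two fields $V_{2m-1},V_{2m}\in C_0^\infty(\cO\setminus\overline{D_m})$ such that the gradients of $\pi_j\coloneqq\Pi(V_j,V_j)$, $j\in\{2m-1,2m\}$, are linearly independent on $D_m$. Let $(\chi_m)$ be a subordinate axisymmetric partition of unity on $\overline\cO$. We can write
\[
\chi_m\xi=\sum_{j=2m-1}^{2m}\psi_j\,e_\theta\times\nabla\pi_j,
\]
where $\psi_j\in C_0^\infty(D_m)$ is axisymmetric and linear in $\xi$. Set $W_j[\xi]\coloneqq\curl(Q\psi_je_\theta)$. Then $W_j[\xi]\cdot\nabla\pi_j=\dv(Q\psi_je_\theta\times\nabla\pi_j)$, and summing over $j$ gives \eqref{flux}. The bound \eqref{VW} follows from \eqref{Q}, since the $V_j$ are compactly supported in $\cO$.
\end{proof}

\subsection{Moving the rings}
We denote by $Q^i_{y,\ell}(x)$ the function $Q((x-y)/\ell)$, with the cylindrical coordinates taken about the $x_i$-axis. We refer to it as a ring with center $y$ and size $\ell$.

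\begin{proposition}\label{prop_move}
Given $N\in\N$ and $\kappa\in(0,1]$, there exist $c_*,C_*>0$ with the following property. Let $U,\varepsilon,L>0$ and $0<\ell\leq D$. Let $\cX\subset\R^3$ be a non-empty, locally finite, $L\Z^3$-invariant set, and let $y\mapsto y'$ be a map from $\cX$ to $\R^3$ that commutes with the translations by $L\Z^3$. Set $\tau\coloneqq c_*\ell^2$ and
\[
y(t)\coloneqq y+\frac t\tau(y'-y),\qquad\ell(t)\coloneqq\ell\left(1-(1-\kappa)\frac t\tau\right),\qquad t\in[0,\tau].
\]
Suppose that, for some $i\in\{1,2,3\}$:
\begin{enumerate}
\item[(a)] $y'-y$ is parallel to $e_i$, and $|y'-y|\leq D$,
\item[(b)] any two of the lines $y+\R e_i$, $y\in\cX$, coincide or are at least $10\ell$ apart,
\item[(c)] at each time, a ball of radius $4\ell$ contains $y(t)$ for at most $N$ points $y\in\cX$,
\item[(d)] $U\ell^2\geq C_*D$ and $L^4\geq C_*U^3\ell^5\varepsilon^{-2}$.
\end{enumerate}
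Then the function
\begin{equation}\label{F}
F(\cdot,t)\coloneqq2^{-t/\tau}\Biggl(\varepsilon^2+\frac{U^2\ell^3}{\ell(t)^3}\sum_{y\in\cX}Q^i_{y(t),\ell(t)}\Biggr)
\end{equation}
is attainable on $\T_L\times[0,\tau]$.
\end{proposition}

\begin{proof}
We may assume that $i=3$. In this proof, $C$ depends only on $N$ and $\kappa$. In the tube of radius $5\ell$ about each of the lines in (b), we use the cylindrical coordinates about that line. We write
\[
F=\varepsilon(t)^2+\sum_{y\in\cX}F_y,\qquad F_y\coloneqq U(t)^2Q(X_y),\qquad X_y\coloneqq\frac{x-y(t)}{\ell(t)},
\]
where $\varepsilon(t)^2=2^{-t/\tau}\varepsilon^2$ and $U(t)^2=2^{-t/\tau}U^2\ell^3/\ell(t)^3$. By (c), at most $N$ of the $F_y$ are nonzero at any point. With $\Xi_y\coloneqq\dot y(t)+\dot\ell(t)X_y$, we have
\begin{equation}\label{Ft}
\p_tF=-\frac{\log2}{\tau}F-\sum_{y\in\cX}\dv(F_y\Xi_y).
\end{equation}
We shall construct fields $u^\pm$ satisfying the assumptions of Proposition~\ref{prop_av}.

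\medskip
\noindent\texttt{Step~1.} We define the meridional part.

Enumerate the pairs $(y,j)\in(\cX/L\Z^3)\times\{1,\dots,J\}$ by $m=1,2,\dots$, and set
\[
a_m(s)\coloneqq\sin(2\pi n_ms),\qquad b_m(s)\coloneqq2\cos(14\pi n_ms)-2\cos(4\pi n_ms),\qquad n_m\coloneqq20^m .
\]
These functions have zero mean on $[0,1]$ and vanish at $s=0,1$. Among the frequencies $n_m,2n_m,7n_m$, $m\geq1$, the only relations of the form $k_1+k_2=k_3$ are $n_m+n_m=2n_m$. Hence the product of any three of these functions has zero mean, with the exception of
\begin{equation}\label{triple}
\int_0^1a_m^2b_m\dd s=\frac12 .
\end{equation}
Given $\delta\in(0,1)$, let $\xi_y(X)\coloneqq(\dot y(t)+\dot\ell(t)X)/(\delta^3U(t))$. For the $m$-th pair $(y,j)$, let $\mathbf V_m$ and $\mathbf W_m$ be the $L\Z^3$-periodizations of $\delta U(t)V_j(X_y)$ and $\delta U(t)W_j[\xi_y](X_y)$. We set
\[
v(x,t,s)\coloneqq\sum_m\bigl(a_m(s)\mathbf V_m+b_m(s)\mathbf W_m\bigr).
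\]
The two coefficients of $\xi_y$ are bounded by $\sqrt2D/(\delta^3c_*\ell^2U)$. By (d), they are at most $1$, provided that
\begin{equation}\label{Cstar}
C_*\geq\sqrt2\,\delta^{-3}c_*^{-1}.
\end{equation}
Then \eqref{VW} gives $|v|+\ell|\nabla v|\leq C\delta F^{1/2}$, where $C$ does not depend on $\delta$, $c_*$, or $C_*$. We fix $\delta$ so that
\begin{equation}\label{vbound}
|v|+\ell|\nabla v|\leq\tfrac12F^{1/2}.
\end{equation}
The constant $c_*$ is chosen in Step~3, and $C_*$ after that.

\medskip
\noindent\texttt{Step~2.} We define $u^\pm$.

Fix a smooth $\vartheta_0\colon[0,\infty)\to[0,\pi/2]$ that vanishes outside $[\kappa/4,4]$ and equals $\pi/2$ on $[\kappa/2,7/2]$. For small $\eta\geq0$, let $\vartheta(r)\coloneqq(1-\eta)\vartheta_0(r/\ell)$. We define the divergence-free unit vector field
\[
\nn\coloneqq\cos\vartheta\,e_z+\sin\vartheta\,e_\theta\quad\text{in the tubes},\qquad\nn\coloneqq e_z\quad\text{elsewhere}.
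\]
The supports of $v$ and the $F_y$ lie in the shells $\{\kappa\ell/2<r<7\ell/2\}$. In these shells we set
\[
u^\pm\coloneqq v\pm we_z\pm\bigl(F-|v\pm we_z|^2\bigr)^{1/2}e_\theta,\qquad w\coloneqq\varepsilon(t)\sin(\eta\pi/2),
\]
and elsewhere we set $u^\pm\coloneqq\pm\varepsilon(t)\nn$. The two formulas agree near the boundaries of the shells. By \eqref{vbound}, the square root is smooth and positive for small $\eta$. As it is axisymmetric in each shell, we have $u^\pm\in\cV_L$, and clearly $|u^\pm|^2=F$. If $\eta>0$ and $s\in\{0,1\}$, then $v=0$ and $u^\pm\cdot e_z$ has no zeros, so that $u^\pm\in\cG_L$.

We check that $u^\pm$ is twisted. We have $\nn\cdot\curl\nn=\vartheta'+r^{-1}\sin\vartheta\cos\vartheta$. This does not vanish identically on $[7\ell/2,4\ell]$, since otherwise $\vartheta(4\ell)=0$ would force $\vartheta(7\ell/2)=0$. Next, every point of a tube can be moved to the region $r\geq4\ell$ within its horizontal plane, by following $e_r$ outside the shell and $e_r-(u^\pm_r/u^\pm_\theta)e_\theta$ inside it. Both fields are orthogonal to $u^\pm$. Outside the sets $\{r<4\ell\}$, all horizontal curves are orthogonal to $u^\pm$, and the horizontal sections of this region are connected. Finally, the height can be changed along the helices in $\{r=7\ell/2\}$ tangent to $\sin\vartheta\,e_z-\cos\vartheta\,e_\theta$.

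It remains to verify \eqref{av} for some $\eta>0$. The inequality is strict and $u^\pm$ depends smoothly on $\eta$, so it suffices to verify it for $\eta=0$. From now on we thus have
\[
u^\pm=v\pm\varphi\nn,\qquad\varphi\coloneqq(F-|v|^2)^{1/2},
\]
where $\nn=e_\theta$ on the support of $v$.

\medskip
\noindent\texttt{Step~3.} We estimate the viscous terms.

By \eqref{vbound}, we have $\varphi^2\geq3F/4$ and $|\nabla\varphi|\leq(3F)^{-1/2}|\nabla F|+|\nabla v|$. Since $|\nabla\nn|\leq C/\ell$, it follows that
\[
2|\nabla u^\pm|^2\leq2\left(\frac{|\nabla F|}{\sqrt{3F}}+\frac{C\sqrt F}{\ell}\right)^2\leq\frac34\frac{|\nabla F|^2}{F}+\frac{CF}{\ell^2}.
\]
The Cauchy-Schwarz inequality gives $|\nabla F|^2/F\leq\sum_y|\nabla F_y|^2/F_y$, where the sum is over the nonzero $F_y$. Thus, by \eqref{Q},
\begin{equation}\label{visc}
\Delta F-2|\nabla u^\pm|^2\geq-C_1\ell^{-2}F,
\end{equation}
where $C_1=C_1(N,\kappa)$. We now set $c_*\coloneqq(\log2)/(C_1+1)$.

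\medskip
\noindent\texttt{Step~4.} We compute the averaged flux.

We have
\[
u^\pm\otimes u^\pm=F\,\nn\otimes\nn+S(v,v)\pm\varphi(v\otimes e_\theta+e_\theta\otimes v).
\]
The last term does not contribute to the pressure, because $(v\cdot\nabla)(\varphi e_\theta)=(v\cdot\nabla\varphi)e_\theta$ is divergence-free. Hence $p[u^\pm]=p_0+\Pi_L(v,v)$, where $\Pi_L$ is defined as in \eqref{Pi} with the periodic Laplacian, and $p_0$ does not depend on $s$. Neither term depends on the sign. The contribution of $\pm\varphi\nn$ to the flux therefore cancels in the average over the sign. Since $\int_0^1v\dd s=0$, we obtain
\begin{equation}\label{fl1}
\begin{split}
\frac12\sum_\pm\int_0^1u^\pm\cdot\nabla\bigl(F+2p[u^\pm]\bigr)\dd s
&=2\int_0^1v\cdot\nabla\Pi_L(v,v)\dd s\\
&=\sum_m\mathbf W_m\cdot\nabla\Pi_L(\mathbf V_m,\mathbf V_m).
\end{split}
\end{equation}
In the last step we used \eqref{triple}, and that $S(\mathbf V_m,\mathbf W_m)=0$ because the supports are disjoint.

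Let $V$ be one of the translates that make up $\mathbf V_m$. At a distance $\varrho$ from its support, we have $|\nabla\Pi(V,V)|\leq CU^2\ell^3\varrho^{-4}$. Thus the periodization of $\nabla\Pi(V,V)$ converges absolutely. It has zero mean and the same curl and divergence as $\nabla\Pi_L(\mathbf V_m,\mathbf V_m)$, so the two coincide. Since $L\geq10\ell$ by (b), the other translates contribute at most $CU^2\ell^3L^{-4}$ on the support of the ring containing $V$. By \eqref{flux} and scaling, the right-hand side of \eqref{fl1} equals
\[
\sum_{y\in\cX}\frac{\delta^3U(t)^3}{\ell(t)}\bigl(\dv(Q\xi_y)\bigr)(X_y)+\mathcal E=\sum_{y\in\cX}\dv(F_y\Xi_y)+\mathcal E,\qquad|\mathcal E|\leq CU^3\ell^3L^{-4}.
\]
Combining this with \eqref{N}, \eqref{Ft}, and \eqref{visc}, and using (d), we get
\[
\overline\cN-\p_tF\geq\frac{F}{\ell^2}-|\mathcal E|\geq\frac{\varepsilon^2}{\ell^2}\left(\frac12-\frac{C}{C_*}\right).
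\]
We choose $C_*$ so large that this is positive and \eqref{Cstar} holds. Then \eqref{av} is satisfied, and Proposition~\ref{prop_av} completes the proof.
\end{proof}

\subsection{The conclusion of the proof of Theorem~\ref{thm_main}}\label{sec_end}

\noindent\texttt{Step~1.} We choose the parameters.

For $N\in\N$, define $\rho$ and $\Theta$ by
\[
\Theta=\rho^{-4\gamma},\qquad\Theta\rho=N^{2/3}.
\]
Then $\Theta=N^{8\gamma/(12\gamma-3)}$, and this exponent is less than $1$ precisely because $\gamma>3/4$. We may thus fix $N$ so large that
\begin{equation}\label{par}
\rho\leq1/6,\qquad\Theta\leq N/4000 .
\end{equation}
Let $c_*,C_*$ be given by Proposition~\ref{prop_move} with $\kappa\coloneqq6\rho$. Set $U_0=\varepsilon_0\coloneqq\frac12\min|u_0|$, and choose $\ell_0\geq1$ such that $U_0\ell_0\geq10C_*N$ and $10\ell_0$ is a period of $u_0$. For $k\geq0$, let
\[
\ell_k\coloneqq\rho^k\ell_0,\qquad U_k^2\ell_k^3\coloneqq\Theta^kU_0^2\ell_0^3,\qquad\varepsilon_k\coloneqq3^{-k}\varepsilon_0,\qquad D_k\coloneqq10\ell_0N^{1+k/3},\qquad\tau_k\coloneqq c_*\ell_k^2 .
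\]
Note that $U_k\ell_k^2=U_0\ell_0^2N^{k/3}\geq C_*D_k$.

\medskip
\noindent\texttt{Step~2.} We define the $k$-th stage.

Write $k=3j+i_k-1$ with $i_k\in\{1,2,3\}$. Let $\Gamma_0\coloneqq10\ell_0\Z^3$, and let $\Gamma_{k+1}\subset\Gamma_k$ be obtained by multiplying the spacing in the direction $e_{i_k}$ by $N$. We map $\Gamma_k$ onto $\Gamma_{k+1}$ by rounding the $i_k$-th coordinate down to a multiple of $10\ell_0N^{j+1}$. Each point of $\Gamma_{k+1}$ then has exactly $N$ preimages, which we call a group. We transfer this map to
\[
\cX_k\coloneqq y_k+\Gamma_k,\qquad\text{where }y_0\coloneqq0,\quad y_{k+1}\coloneqq y_k+12\ell_{k+1}e_{i_{k+1}} .
\]
Conditions (a) and (b) of Proposition~\ref{prop_move} hold with $D=D_k$ and $\ell=\ell_k$. So does (c), since points from different groups stay at least $10\ell_0$ apart. We choose $L_k$ to be a multiple of $10\ell_0N^{k+1}$ and, if $k\geq1$, of $L_{k-1}$, so large that (d) holds. Let $F_k$ be the function \eqref{F} for these parameters, and let $u_k$ be an admissible path as in Definition~\ref{def_att}.

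\medskip
\noindent\texttt{Step~3.} We change the axis between the stages.

We claim that
\begin{equation}\label{switch}
4F_{k+1}(\cdot,0)<F_k(\cdot,\tau_k).
\end{equation}
Since $\kappa\ell_k=6\ell_{k+1}$, we have
\[
F_k(\cdot,\tau_k)=\frac{\varepsilon_k^2}{2}+\frac{NU_k^2}{2\kappa^3}\sum_{y\in y_k+\Gamma_{k+1}}Q^{i_k}_{y,6\ell_{k+1}} .
\]
The point $\widetilde y\coloneqq y+12\ell_{k+1}e_{i_{k+1}}$ lies on the core circle of the ring $Q^{i_k}_{y,6\ell_{k+1}}$, and so this ring is at least $\mathrm{e}^{-4/3}$ on $B(\widetilde y,3\ell_{k+1})$. The ring $Q^{i_{k+1}}_{\widetilde y,\ell_{k+1}}$ vanishes outside that ball and is at most $\mathrm{e}^{-1}$. Hence
\[
Q^{i_{k+1}}_{\widetilde y,\ell_{k+1}}\leq2\,Q^{i_k}_{y,6\ell_{k+1}} .
\]
By \eqref{par}, we have $8U_{k+1}^2=1728\,\Theta\kappa^{-3}U_k^2\leq\frac12N\kappa^{-3}U_k^2$. Also, $4\varepsilon_{k+1}^2<\varepsilon_k^2/2$, and \eqref{switch} follows.

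By \eqref{switch} and Lemma~\ref{lem_descent}, there is a descent in $\cV_{L_{k+1}}$ from the end of $u_k$ to the beginning of $u_{k+1}$. We traverse it so fast that it is admissible and lasts at most $\tau_k$. Similarly, $2F_0(\cdot,0)<|u_0|^2$, so there is an admissible descent from $u_0$ to the beginning of $u_0$'s stage, the one with $k=0$. We concatenate all these paths and round the corners by Lemma~\ref{lem_round}, changing $|u|$ by at most a factor of $2$.

The $k$-th stage, together with the descent that follows it, lasts between $\tau_k$ and $3\tau_k$. We therefore obtain a smooth $u$ on $\R^3\times[0,T)$ with $T<\infty$, and
\begin{equation}\label{time}
T-t\sim\rho^{2k}\qquad\text{during the $k$-th stage and the following descent}.
\end{equation}
We set $p\coloneqq p[u]$ and define $f$ by \eqref{nse}. Then (i) and (ii) follow from \eqref{work} and the remarks preceding it.

\medskip
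\noindent\texttt{Step~4.} We verify (iii).

Each ring in $F_k$ has integral comparable to $U_k^2\ell_k^3\sim\Theta^k$, and a unit ball meets at most $N$ of them. Since $|u|$ is monotone along descents, we have $\|u(t)\|_{\uloc}^2\lesssim\Theta^k$ for $t$ as in \eqref{time}.

For the lower bound, let $x_*\coloneqq\lim y_k$, so that $|y_k-x_*|\lesssim\ell_k$. The ring centered at $y_k$ does not move during the $k$-th stage, and during the following descent we have $|u|^2\gtrsim F_{k+1}(\cdot,0)$. Thus,
\[
\int_{B(x_*,C\ell_k)}|u(t)|^2\gtrsim\Theta^k
\]
for the same $t$. Since $\ell_k\to0$ and $\Theta^k=\rho^{-4\gamma k}\sim(T-t)^{-2\gamma}$, this proves (iii) for $t$ close to $T$. On compact subintervals of $[0,T)$, the norm $\|u(t)\|_{\uloc}$ is bounded above and below, because $u$ is smooth and periodic and has no zeros. \qed

\subsection{Proof of Theorem~\ref{thm_sparse}}
We repeat the above construction with finitely many stages, and with a Cantor-like set in place of the lattice. Since $q>2$, we can fix $M\in\N$ so large that
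\[
N\coloneqq\lfloor M^{q/3}\rfloor,\qquad\Theta\coloneqq N/4000,\qquad\rho\coloneqq1/6
\]
satisfy $\Theta\rho\geq M^{2/3}$. Let $\kappa\coloneqq1$ and $U_0\coloneqq1/2$, and choose $\ell_0\geq1$ with $U_0\ell_0\geq10C_*M$. We define $\ell_k$, $U_k$, $\tau_k$, and $y_k$ as before, and set $D_k\coloneqq10\ell_0M^{1+k/3}$. Then again $U_k\ell_k^2\geq C_*D_k$.

Given $n\in\N$ and $L\geq20\ell_0M^n$, let
\[
\Gamma_0\coloneqq L\Z^3+10\ell_0\,\mathcal K^3,\qquad\mathcal K\coloneqq\Bigl\{\sum_{j<n}a_jM^j\colon a_j\in\{0,\dots,N-1\}\Bigr\},\qquad\varepsilon_k\coloneqq3^{-k}L^{-1/2}.
\]
At the stage $k=3j+i_k-1<3n$, we obtain $\Gamma_{k+1}$ from $\Gamma_k$ by replacing the digit $a_j$ of the $i_k$-th coordinate with $0$. Each group has $N$ points, and points from different groups stay at least $10\ell_0$ apart, so (a)--(c) of Proposition~\ref{prop_move} hold. The second condition in (d) reads $L^3\geq9^kC_*U_k^3\ell_k^5$. It holds for all $k<3n$ if $L=L_n$ is large enough.

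Step~3 of Section~\ref{sec_end} applies without change. It gives a smooth $L_n$-periodic solution $u^{(n)}$ of the NSI on $[0,t_n]$, where $t_n\leq T\coloneqq3\sum_{k\geq0}\tau_k$, which starts at the beginning of the first of these stages. As in Step~4, $\|u^{(n)}(t_n)\|_{\uloc}^2\gtrsim\Theta^{3n}$ for large $n$, and this tends to infinity.

Finally, $|u^{(n)}(\cdot,0)|^2\leq2F_0(\cdot,0)\leq1$. An interval of length $R\geq1$ contains $O(R^{q/3})$ points of $\mathcal K$. A ball of radius $R\in[1,L_n]$ therefore meets $O(R^q)$ of the initial rings, and so
\[
\int_{B(x_0,R)}|u^{(n)}(\cdot,0)|^2\lesssim R^q+R^3L_n^{-1}\lesssim R^q,
\]
with constants independent of $n$. \qed

\end{document}
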